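\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Forcing Hamilton $\ell$-cycles in hypergraphs of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every sufficiently large $k$, every $d<k$ and every $\ell$ such that $k-\ell$ does not divide $k$, we determine asymptotically the minimum $d$-degree that forces a Hamilton $\ell$-cycle in a $k$-uniform hypergraph. The threshold is always attained by the construction of Han and Zhao, with suitable parameters. The main step is a sharp inequality that combines Harper's isoperimetric theorem with a small deviation inequality of Feige's type.
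\end{abstract}
\maketitle

\section{Introduction}

Dirac \cite{Dirac} proved that minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. Finding the corresponding thresholds for hypergraphs is a basic problem in extremal combinatorics; see the survey \cite{Zhao}.

The edges of a \emph{$k$-graph} $H$ are $k$-element sets of vertices. We write $\delta_d(H)$ for the least number of edges containing a given set of $d$ vertices. A \emph{Hamilton $\ell$-cycle} consists of a cyclic order of all vertices and a cyclic sequence of edges, each an interval of the order, in which successive edges overlap in $\ell$ vertices. For $1\le d,\ell<k$ and $n$ divisible by $k-\ell$, let $h_d^\ell(k,n)$ be the least $h$ such that $\delta_d(H)\ge h$ forces such a cycle in every $n$-vertex $k$-graph. Throughout the paper,
\[
s=k-\ell,\qquad t=k-d,\qquad a=\lceil k/s\rceil,\qquad b=k-(a-1)s .
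\]

The problem splits according to whether $s$ divides $k$. For tight cycles ($s=1$) the threshold is known asymptotically when $t\le3$ \cite{RRS,RRRSS,PRRS,LS22,LSV}, and when $t$ is odd and $d$ is at least a constant multiple of $\sqrt t$ \cite{LWZZ}. For $s\nmid k$, K\"uhn, Mycroft and Osthus \cite{KMO} settled $t=1$. Lang and Sanhueza-Matamala \cite{LS} settled $t=2$, extending \cite{BMSSS}, and there are further results for $\ell<k/2$, see \cite{HSW}. Han and Zhao \cite{HZ} gave a general lower bound by splitting the vertices into two parts and forbidding $s$ consecutive intersection sizes. They left open how far their bounds are from the truth.

We show that this construction is optimal whenever $s\nmid k$ and $k$ is large. Let $P_x(i)=\Pr(\Bin(t,x)=i)$, and put
\[
T_x(j)=\sum_{i\ge j}P_x(i),\qquad w_x(j)=\sum_{i=j-s}^{j-1}P_x(i),\qquad x_j=\max\Big\{\frac j{as},\frac{j-b}{k-b}\Big\},
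\]
\[
g=\min\Big\{\max_{1\le i\le j}w_x(i):\ 1\le j\le k,\ 0\le x\le x_j\Big\}.
\]

\begin{theorem}\label{main}
There is $k_0$ such that for all $k\ge k_0$ and all $1\le d,\ell<k$ with $k-\ell\nmid k$,
\[
h_d^\ell(k,n)=(1-g+o(1))\binom n{k-d}\qquad\text{as }n\to\infty .
\]
\end{theorem}

The choice $j=1$ gives the space barrier of \cite{KMO}. The choice $j=k$ gives
\[
g\le\kappa:=\min_x\max_iw_x(i),
\]
which is an obstruction to connectivity. In general an intermediate $j$ is needed. Let $\Phi$ and $\varphi$ denote the standard normal distribution function and density.

\begin{corollary}\label{cor}
Fix $d$. Let $k\to\infty$ with $s\nmid k$, $s/\sqrt k\to\alpha\in(0,\infty)$ and $b/s\to\beta$. Put $\chi=\min\{x(1-\beta),\beta(1-x)\}$. Then $\lim_n h_d^\ell(k,n)/\binom nt$ tends to
\[
\max\Big\{1-\frac1e,\ \sup_{0<x<1}\Big[\Phi\Big(\frac{-\alpha\chi}{\sqrt{x(1-x)}}\Big)+\Phi\Big(\frac{-\alpha(1-\chi)}{\sqrt{x(1-x)}}\Big)\Big]\Big\}.
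\]
\end{corollary}

For small $\alpha$ this exceeds both the space bound $1-1/e$ and the limit $2\Phi(-\alpha)$ of $1-\kappa$. So space and connectivity cannot be treated separately. The next theorem treats them together. Let $\pi_i=x_i-x_{i-1}$, so that $\pi_1\le\dots\le\pi_k$ and $\sum\pi_i=1$. For $y\in\mathbb R^k$ with entries $y_{(1)}\ge\dots\ge y_{(k)}$, let $\Lambda(y)=\sum\pi_iy_{(i)}$. This is the minimum of $\sum\pi_iy_i$ over all reorderings of $y$.

\begin{theorem}\label{iso}
Let $k\ge k_0$ and $s\nmid k$. Let $\Omega$ be a finite set with the uniform measure, and let $y:\Omega\to[-1,\infty)$ have mean at most $0$. Suppose that $\C\subseteq\Omega^t$ has measure greater than $(1-\kappa)/2$ and that
\[
\Lambda(y(\omega_1),\dots,y(\omega_t),-1,\dots,-1)\ge0\quad\text{for all }\omega\in\C .
\]
Then the points outside $\C$ that are within Hamming distance $s$ of $\C$ have measure at least $g$.
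\end{theorem}

We pass from Theorem~\ref{iso} to Hamilton cycles through the framework of \cite{LS}. Harper's theorem \cite{Harper} was first applied to components of links by Lin, Wang, Zhang and Zhou \cite{LWZZ}. The connection between matchings and small deviations goes back to \cite{AFHRRS}. We also use the theorem of Vlassis and Thomas \cite{VT} that led to the proofs \cite{Fu,NW} of Feige's conjecture.

Two limitations remain. We have not computed $k_0$. We also prove no upper bound when $s\mid k$, where parity obstructions appear and the framework of \cite{LS} does not apply.

\section{The proofs}

From now on $s\nmid k$. We write $A\lesssim B$ for $A=O(B)$. Put $v_0=(1-\kappa)/2$, $\tau_j=T_{x_j}(j)$ and $\tau=\max_{1\le j\le t}\tau_j$. Note that $g\le1-\tau$.

\subsection{The construction}
The following is \cite[Proposition 2.2]{HZ} with a sharper range for $|X|$.

\begin{proposition}\label{cons}
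Let $1\le j\le k$ and $x_{j-1}n<|X|<x_jn$. The $k$-graph on $X\dot\cup Y$ whose edges are the $k$-sets $e$ with $|e\cap X|\notin[j-s,j-1]$ has no Hamilton $\ell$-cycle.
\end{proposition}

\begin{proof}
Successive edges of a cycle differ in $s$ vertices. So either all its edges have at least $j$ vertices in $X$, or all have at least $k-j+s+1$ vertices in $Y$. The cycle has $n/s$ edges; $bn/s$ vertices lie in $a$ of them, and the others lie in $a-1$. By double counting, a set that meets every edge in at least $i$ vertices has size at least $x_in$. This excludes the first option. It also excludes the second, because $x_{j-1}+x_{k-j+s+1}\ge(k+s-2b)/(k-b)\ge1$.
\end{proof}

If $|X|=xn$, then a $d$-set with $i$ vertices in $X$ has relative degree $1-w_x(j-i)+o(1)$. This gives the lower bound in Theorem~\ref{main}.

\subsection{Isoperimetry and giant components}
For a set $\C$ in a product of $t$ finite probability spaces, let $N_m(\C)$ be the set of points within Hamming distance $m$ of $\C$. Let $G_m(\C)=\Pr(N_m(\C)\setminus\C)$ and $G=G_s$.

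A \emph{Bernoulli sum} is a sum $S$ of independent Bernoulli variables. Let $T_S(u)$ interpolate $j\mapsto\Pr(S\ge j)$ linearly. Define $\Psi_S^m$ by $\Psi^m_S(T_S(u))=T_S(u-m)$, and put $I_S(v)=\Psi^s_S(v)-v$. These functions are concave, because $S$ is log-concave. By Jensen's inequality, adding a summand to $S$ cannot increase them. For $1\le j\le t$ define $I_j$ by $I_j(T_x(j))=w_x(j)$. Differentiation shows that $I_j$ is concave.

If $S$ has $t$ summands, then $\Pr(S=i)/P_x(i)$ is log-concave by Newton's inequalities. So this ratio is at least $1$ exactly on an interval, and for $j\le t$,
\begin{equation}\label{newton}
\Pr(S\ge j)\ge T_x(j)\quad\Longrightarrow\quad\Pr(S\ge i)\ge T_x(i)\ \text{ for all }i\le j .
\end{equation}

The next lemma is a form of the inequalities of Harper \cite{Harper} and of Bollob\'as and Leader \cite{BL}. It keeps track of the radius of the comparison ball.

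\begin{lemma}\label{harper}
Let $\xi_1,\dots,\xi_t$ be independent Bernoulli variables and $S'=\xi_2+\dots+\xi_t$. Let $\C\subseteq\{0,1\}^t$ be an up-set of measure $v=T_{S'}(u)\in(0,1)$, and call $j=\lceil u\rceil$ its \emph{level}. Then $\Pr(N_m(\C))\ge\Psi^m_{S'}(v)$ for all $m$, and $G(\C)\ge I_{S'}(v)\ge I_j(v)$.
\end{lemma}

\begin{proof}
For the first claim we may take $m=1$, and the case $t=1$ is trivial. Let $p=1-q=\Pr(\xi_t=1)$, and let $\alpha_0\le\alpha_1$ be the measures of the two slices of $\C$. Let $T,\Psi$ refer to $S'-\xi_t$, so that $v=pT(u-1)+qT(u)$. We need the lower bound $pT(u-2)+qT(u-1)$.

If $\alpha_0\le T(u)$, then $\alpha_1\ge T(u-1)$, and we use $\Pr(N_1(\C))\ge p\Psi(\alpha_1)+q\alpha_1$. Otherwise $T(u)<\alpha_0\le\alpha_1<T(u-1)$, and we use $\Pr(N_1(\C))\ge p\Psi(\alpha_1)+q\Psi(\alpha_0)$ and concavity. The last inequality of the lemma is \eqref{newton}, applied to $S'$ plus a Bernoulli variable of mean $j-u$.
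\end{proof}

\begin{lemma}\label{binom}
Let $s\le t$, $1\le j\le t$ and $0<x<1$.
\begin{enumerate}
\item[(a)] Suppose $w_x(j)<\kappa$. Then $T_x(j)\ne v_0$. If $T_x(j)>v_0$, then $P_x(j)>P_x(j-s)$ and $T_x(j)\ge1-T_x(j-s)$. If $T_x(j)<v_0$, then $P_x(j-s-1)>P_x(j-1)$.
\item[(b)] Every Bernoulli sum with $t$ summands gives mass at least $\kappa$ to some $s$ consecutive integers.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=P_x$. We first show that
\begin{equation}\label{median}
P(j)\ge P(j-s)\quad\Longrightarrow\quad T_x(j)\ge1-T_x(j-s).
\end{equation}
We may assume $j>s$. For a centre $m$, the increment of $\log(P(m+u)/P(m-u))$ from $u$ to $u+1$ is
\[
\log\Big(\frac{x^2}{(1-x)^2}\cdot\frac{(t-m+\frac12)^2-(u+\frac12)^2}{(m+\frac12)^2-(u+\frac12)^2}\Big).
\]
It increases with $|u+\frac12|$ if $m\le t/2$, and decreases if $m\ge t/2$. If $j-s/2\le t/2$, we take $m=j-s/2$ and get $P(j+i)\ge P(j-s-i)$ for all $i\ge0$, as required.

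Otherwise put $A_i=P(j+i)$ and $B_i=P(j-s-1-i)$. Then $A_i/B_i$ is log-concave and $A_0\ge B_0$. So $A_i-B_i$ is first nonnegative and then nonpositive. The hypothesis says that $(x/(1-x))^s\ge\prod_{i=j-s+1}^j i/(t+1-i)$. Pairing the factors gives $(t+1)x\ge j-(s-1)/2$, so $c:=tx-j+s+1\ge j-tx$. By de Moivre's identity,
\[
\sum(i+c)A_i\ge j(1-x)P(j)\ge(j-s)(1-x)P(j-s)=\sum(i+c)B_i .
\]
As $1/(i+c)$ is positive and decreasing, $\sum A_i\ge\sum B_i$. This proves \eqref{median}.

(a) The sequence $w_x(i)$ is unimodal and $w_x(j)$ is not its maximum. So $P(j)>P(j-s)$ or $P(j-s-1)>P(j-1)$. In the first case \eqref{median} gives $T_x(j)\ge(1-w_x(j))/2>v_0$. In the second case increase $x$ until equality holds. Then $w_x(j)\ge\kappa$, and the mirror image of \eqref{median} gives $T_x(j)\le v_0$ for this larger $x$.

(b) Suppose not. We may assume that $S$ has full support. Choose $j$ with $T_S(j)\ge v_0>T_S(j+1)$. Apply \eqref{newton} and (a) to the binomials that match $T_S(j)$ and $T_S(j+1)$. We find $j\ge s$, and for the $x$ with $P_x(j)=P_x(j-s)$ we find $T_S(j)>T_x(j)$ and $T_S(j+1)\le T_x(j+1)$. By \eqref{newton}, $T_S(j+1-s)-T_S(j+1)\ge w_x(j+1)\ge\kappa$, a contradiction.
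\end{proof}

If $P_x(j)>P_x(j-s)$, then $w_x(j)=\max_{i\le j}w_x(i)$. Hence
\begin{equation}\label{ball}
I_j(v_0)\ge\kappa,\qquad I_j(v)\ge g\quad\text{for }v_0\le v\le\tau_j .
\end{equation}

Call two points \emph{adjacent} if their distance is at most $s$. Components are taken with respect to this relation.

\begin{lemma}\label{giant}
\begin{enumerate}
\item[(a)] If $s\le t$, then no set in a product of $t$ finite probability spaces has measure $v_0$ and $G<\kappa$.
\item[(b)] Every set of measure greater than $1-\kappa$ has a component of measure greater than $v_0$.
\item[(c)] Two subsets of $\Omega^t$, each with measure greater than $v_0$ and $G<\kappa$, are within distance $s-1$ of each other.
\end{enumerate}
\end{lemma}

\begin{proof}
All of this is trivial if $s>t$, so let $s\le t$.

(a) By approximation and by splitting atoms, we may assume that the factors are uniform. Order each factor and compress the set upwards in every coordinate. This keeps its measure and does not increase any $\Pr(N_m)$. Now minimise $G$ over the measure on one factor at a time, keeping the measure of the set fixed. This is a linear programme, so two atoms in each factor suffice. Apply Lemma~\ref{harper} and \eqref{ball}.

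(b) Move the measures on the factors, one at a time and along segments, to point masses, so that the measure of the set never decreases. Every component has $G<\kappa$ throughout, so by (a) its measure never equals $v_0$. At the end one component has measure $1$.

(c) Suppose that $\C,\C'$ are at distance at least $s$. This persists when we compress $\C$ upwards and $\C'$ downwards. Move each factor to two atoms, keeping $G(\C)-G(\C')$ fixed and not increasing $G(\C)$. By (a), both measures stay above $v_0$.

With $S'$ as in Lemma~\ref{harper}, write $\Pr(\C)=T_{S'}(u)$ and $\Pr(\C')=1-T_{S'}(u'-s)$. The set $U$ of all $z$ with $T_{S'}(z-s)-T_{S'}(z)\ge\kappa$ is a closed interval. By Lemma~\ref{binom}(b) it meets every coset of $\mathbb Z$, so its length is at least $1$. Lemma~\ref{harper} and \eqref{ball} give $u<\min U$, and by symmetry $u'>\max U$. Hence $\Pr(N_{s-1}(\C))\ge T_{S'}(u-s+1)>1-\Pr(\C')$, a contradiction.
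\end{proof}

\subsection{Proof of Theorem~\ref{main}}
An \emph{$\ell$-component} of a $k$-graph is a component of its edge set, where edges are adjacent if they share at least $\ell$ vertices. A \emph{perfect fractional $\ell$-cycle tiling} gives nonnegative weights to homomorphic images of $\ell$-cycles so that each vertex, counted with multiplicity, receives weight $1$.

\begin{theorem}[{\cite[Section 2]{LS}}]\label{frame}
Let $s\nmid k$. Suppose that for every $\eps>0$ and all large $m$, every $m$-vertex $k$-graph $H$ with $\delta_d(H)\ge(\delta+\eps)\binom{m-d}t$ can be assigned a spanning $\ell$-component $F(H)$ with the following properties. First, $F(H)$ has a perfect fractional $\ell$-cycle tiling. Second, $F(H'-x)\cup F(H'-y)$ is $\ell$-connected whenever $H'$ has $m+1$ vertices and both terms are defined. Then $h_d^\ell(k,n)\le(\delta+o(1))\binom nt$.
\end{theorem}

We deduce the upper bound from Theorem~\ref{iso}, taking $\delta=1-g$ and $\Omega=V(H)$. For a $d$-set $D$, the tuples in $\Omega^t$ that complete $D$ to an edge have measure greater than $1-g+\eps/2$. By Lemma~\ref{giant} they have a unique component $\C_D$ of measure greater than $v_0$, and $G(\C_D)<g$. If $|D\cap D'|=d-1$, then Lemma~\ref{giant}(c) gives edges from $\C_D$ and $\C_{D'}$ with at least $\ell$ common vertices. So all these edges lie in one spanning $\ell$-component $F(H)$.

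For the second property, fix $D$ avoiding $x$ and $y$, and move the uniform measure on $V(H'-x)$ continuously to that on $V(H')$. By Lemma~\ref{giant}(a), $\C_D$ keeps measure greater than $v_0$. The same holds for $H'-y$, so Lemma~\ref{giant}(c) applies.

For the first property, view an $\ell$-cycle as an alternating sequence of parts of sizes $b$ and $s-b$. Colour the former periodically with $a$ disjoint sets of colours, and the latter with $a-1$ further sets. This maps a cycle onto any given edge, with vertex frequencies $\pi_1,\dots,\pi_k$ in any order. If there is no tiling, then Farkas' lemma gives $y:\Omega\to\mathbb R$ with negative mean and $\Lambda(y|_e)\ge0$ for all $e\in F(H)$. As in \cite{AFHRRS}, let $D$ consist of $d$ vertices of least weight, replace $y$ on $D$ by its average, and scale this average to $-1$. Averaging does not decrease $\Lambda$ on edges containing $D$. So $\C_D$ contradicts Theorem~\ref{iso}. \qed

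\subsection{Small deviations}
For $y=(y_0,\dots,y_t)$ and independent standard exponential variables $E_i$, let
\[
K(y)=\Pr\Big(\sum y_iE_i\le0\Big).
\]

\begin{theorem}[\cite{VT}]\label{VT}
Let $y_0=-1$, and let $y_1,\dots,y_t\ge-1$ be independent with means at most $0$. Then $\Pr(K(y)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
\end{theorem}

Feige \cite{Feige} proved that such variables, when centred, satisfy $\Pr(\sum_{i\ge1}y_i\le\frac12)\ge\frac1{13}$. We also need the sharp form of his inequality with an extra log-concave summand. The proof adapts the argument in \cite{MS}, which builds on work of Ling and of Y.~Han.

\begin{lemma}\label{feige}
Let $Y$ be a sum of independent centred two-valued variables $y_i\ge-1$. Let $Z$ be independent of them, centred, and log-concave or zero. For $d\ge1$ and $\beta=-\E[Y+Z\mid Y+Z<d]$,
\[
\Pr(Y+Z<d)\ge\big(1-1/(d+\beta)\big)^\beta\ge1/e .
\]
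\end{lemma}

\begin{proof}
For a variable $S$ put $r(S)=\E[d-S\mid S<d]$ and $\beta(S)=\E S-\E[S\mid S<d]$. Start with $S=Y+Z$ and $r=r(S)=d+\beta$. Let $S_i$ arise by freezing $y_i$ at its lower value, and let $\delta_i=\beta(S)-\beta(S_i)$. Since $S-S_i\ge0$ is independent of $S_i$, computing $\E[S\mid S_i<d]$ gives
\[
\Pr(S<d)\ge(1-\delta_i/r(S))\Pr(S_i<d).
\]
If $r(S_i)\ge r(S)$, then $0\le\delta_i\le1$. Such an $i$ exists. Indeed, $r(S_i)-r(S)$ has the sign of $\Cov(S,y_i\mid S<d)$, and these covariances sum to $\Cov(S,Y\mid S<d)$. This is nonnegative, because log-concavity makes $\E[S\mid Y,S<d]$ nondecreasing in $Y$.

Repeating this, we reach a translate $S^*$ of $Z$ with $r(S^*)\ge r$. Regard $r,\beta$ and $F=\Pr(S^*<d)$ as functions of $d$. Then $F'/F=-\beta'/r$ and $r$ is nondecreasing, so $F\ge\exp(-\beta(S^*)/r(S^*))$. Finally, $1-\delta_i/r\ge(1-1/r)^{\delta_i}$ and $\sum\delta_i+\beta(S^*)=\beta$.
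\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $x=x_j$ is bounded away from $0$ and $1$, then $j-tx=(\chi+o(1))s$ with $\chi\le1/4$, and the central limit theorem applies. If $x(1-x)\to0$ and $x\le x_j$, then $\max_{i\le j}w_x(i)\ge1-\tau_j-o(1)\ge1/e-o(1)$ by Lemma~\ref{feige}. The value $1/e$ is attained in the limit by $j=1$.
\end{proof}

Sort $y$ so that $y_1\ge\dots\ge y_t\ge y_0=-1$, and give $y_0$ the weight $\pi_0=1-x_t$. Call $y$ \emph{feasible} if $\Lambda(y)=\sum_{i=0}^t\pi_iy_i\ge0$. Let $y^{(j)}$ have $j$ entries $1/x_j-1$ and all other entries $-1$. Then $K(y^{(j)})=\tau_j$.

A quantity is \emph{negligible} if it is $O(t^{-C})$ for every $C$, and \emph{appreciable} if it is at least $t^{-C}$ for some $C$. Along a subsequence, any given nonnegative quantity is one or the other.

\begin{lemma}\label{stab}
Let $k\to\infty$ and $t\gtrsim k$.
\begin{enumerate}
\item[(a)] Every local maximum of $K$ among feasible vectors is some $y^{(j)}$. In particular $K\le\tau$ on feasible vectors.
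\item[(b)] If $y$ is feasible, $y_1\le as$ and $\tau-K(y)$ is negligible, then $y$ is negligibly close to some $y^{(j)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (b) with $\sup K$ in place of $\tau$. The same proof gives (a) if ``negligible'' is read as zero and ``appreciable'' as positive. We write $\approx$ for equality up to a negligible error, and use that $K$ and feasibility are invariant under scaling.

Let $F_m$ be the density of $\sum y_iE_i$ after $m$ further entries equal to $z$ are appended. Put $\psi(z)=F_1(0)$ and $\Theta=1/\psi$. These densities are log-concave. We have $1\lesssim K\le1-1/e$ by Gr\"unbaum's inequality, so $\psi$ is appreciable on $[-1,as]$. After a negligible translation, $\Lambda(y)=0$. The identity $F_m=F_{m+1}+zF_{m+1}'$ gives
\[
\partial_iK=-\psi(y_i),\qquad\partial_i\partial_jK=-\frac{\psi(y_i)-\psi(y_j)}{y_i-y_j}\quad(i\ne j),\qquad\partial_i^2K=-2\psi'(y_i),
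\]
and $\psi^3\Theta''=2(F_3'^2-F_3F_3'')(0)\ge0$. So $\Theta$ is convex. The displayed derivatives are polynomially bounded.

\emph{The variation of $\Theta$ on an appreciable interval is appreciable.} Otherwise $\Theta'\approx\Theta''\approx0$ at some $z$. Since $\psi=(F_3+2zF_3'+z^2F_3'')(0)$ is appreciable, this forces $F_3'(0)\approx F_3''(0)\approx0$. Now $F_3$ is a P\'olya frequency function \cite{Karlin}, so the curve $(F_3'/F_3,F_3''/F_3)$ crosses each line at most twice. It lies below the standard parabola and has both ends on it, so it is convex. As it passes negligibly close to the origin, $F_3''\ge-\eps F_3$ everywhere for a negligible $\eps$. Then $\max F_3\lesssim\sqrt\eps$, a contradiction.

Call a block of equal entries \emph{free} if it can be moved appreciably in both directions without changing the weights attached to the entries. Let $\hat\psi=\psi/\sum_i\psi(y_i)$. Moving a free block and compensating by a translation shows that its value of $\hat\psi$ is $\approx$ its mean weight. We use the following second-order condition.

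\smallskip
$(*)$ \emph{Let $y_i$ be a free entry, and let $B$ be a free block of other entries with value $y_B\le y_i$. Then no $z<y_B$ has $\Theta(z)$ appreciably smaller than $\Theta(y_B)$.}
\smallskip

Indeed, raise $y_i$ and lower $B$ while keeping $\Lambda$ fixed. The first derivative of $K$ is negligible. The second is, up to an appreciable factor,
\[
2\Theta'(y_i)+\Big(1+\frac1{|B|}\Big)\Theta'(y_B)-2\,\frac{\Theta(y_i)-\Theta(y_B)}{y_i-y_B}\ge\Theta'(y_B).
\]
If such a $z$ existed, this would stay appreciable along an appreciable segment, and $K$ would gain an appreciable amount.

Let $r=\min\{ab,t\}\ge2$ and $y_{t+1}=y_0$. If $y_2-y_{r+1}$ is appreciable, then $y_1$ and $y_2$ are free and have weight $\pi_1$. Some entry has $\hat\psi\ge1/(t+1)$, which appreciably exceeds $\pi_1$. This contradicts $(*)$, so $y_2\approx y_{r+1}$. If $y_2\approx y_0$, then $y\approx y^{(1)}$. So assume otherwise. Then $r<t$, and raising $y_0$ shows that $\hat\psi(y_0)\ge\pi_t$ up to a negligible error.

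An entry that is appreciably inside $(y_0,y_r)$ is free and has weight $\pi_t$. By $(*)$ and the variation of $\Theta$, there is at most one such \emph{middle} entry. Round the entries close to $y_r$ to one block, and those close to $y_0$ to another. The block of $y_r$ is free, and its mean weight is appreciably less than $\pi_t$. So $(*)$ shows that $y_1$ belongs to it.

It remains to exclude a single middle entry. Map the three values affinely to $1,u,0$. Let $j\ge2$ and $n=t-j$ be the sizes of the outer blocks, and put $\mu=\pi_t$ and $\bar u=1-u$. Then $K=K(u)$, with $K(0)=\tau_j$ and $K(1)=\tau_{j+1}$. Up to a positive constant,
\[
K'(u)=-\int\varrho h\,d\varrho,\qquad h=A^{j-1}B^{n-1},\quad A=x_j-u\varrho,\quad B=1-x_{j+1}-\bar u\varrho,
\]
where we integrate over $\varrho\ge-\mu$ with $A,B\ge0$. Likewise $K''=P_A-P_B$, where $P_A=(j-1)\int\varrho^2h/A$ and $P_B=(n-1)\int\varrho^2h/B$. Put
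\[
a'=\frac\mu{x_j},\quad c'=\frac\mu{1-x_{j+1}},\quad\alpha=ja'-1,\quad\gamma=1-nc',\quad e=ua',\quad f=\bar uc' .
\]
Here $\alpha$ is appreciable and $\gamma\ge0$. By continuity we may treat $n>1$ as real and assume $\gamma>0$. Then $K'(0)<0<K'(1)$.

Suppose $K'(u)=0$. Let $h_0=h(-\mu)$ and $\varpi=1-\bar\varpi=uP_A/(uP_A+\bar uP_B)$. Integrate $(\varrho^ih)'$ for $i=2,1,0$, using $x_j/A=1+u\varrho/A$ and its analogue for $B$. This gives
\[
uP_A+\bar uP_B=\mu^2h_0,\qquad\int h=\mu h_0(1+\varpi e+\bar\varpi f),
\]
\[
1=(1+\varpi e+\bar\varpi f)\big((j-1)e+(n-1)f\big)+\varpi e^2+\bar\varpi f^2 .
\]
Since $K''$ is a positive multiple of $\varpi-u$, the last equation shows that $(e-f)K''$ is a positive multiple of
\[
(1+c')\gamma\,\bar u^3+\big[(1+c')(a'-\alpha)+2\gamma+c'\big]u\bar u^2+\big[a'-2\alpha+(1+a')(\gamma+c')\big]u^2\bar u-(1+a')\alpha\,u^3 .
\]
If the second coefficient is negative, then so is the third, because $\gamma+c'\le1$. So this cubic changes sign once on $(0,1)$, from plus to minus, while $e-f$ changes from minus to plus. At a critical point, therefore, $K''>0$ between these two roots and $K''<0$ outside them. With $K'(0)<0<K'(1)$, it follows that $K$ first decreases and then increases.

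The identities above hold up to a negligible error when $K'\approx0$, and the last coefficient of the cubic is appreciable. So $K$ varies appreciably on every appreciable interval. Hence $K(u)$ is appreciably less than $\max\{\tau_j,\tau_{j+1}\}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{iso}: the first two cases}
Suppose that the theorem fails along a sequence with $k\to\infty$. We pass to subsequences freely.

Truncate $y$ at $as-1$, and then increase it, within this bound, to have mean $0$. This preserves the hypothesis. Order $\Omega$ by $y$ and compress $\C$ upwards. Move the measure on each factor, within the measures of mean $0$, to an extreme point without increasing $G$. By Lemma~\ref{giant}(a), $\C$ keeps measure greater than $v_0$. We reach independent variables
\[
y_i=c_i(\xi_i-p_i),\qquad\Pr(\xi_i=1)=p_i=1-q_i\in(0,1),\qquad0\le c_ip_i\le1,\qquad c_i\le as .
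\]
We also have an up-set $\C\subseteq\{0,1\}^t$ inside the event $W$ that $y$ is feasible, with $v:=\Pr(\C)>v_0$ and $G:=G(\C)<g$. Let $Y=\sum y_i$ and $S=\sum\xi_i$, and let $\B$ be the complement of $N_s(\C)$. Then
\begin{equation}\label{F}
W\subseteq\{Y\ge d\},\qquad v+\Pr(\B)>1-g\ge\tau,\qquad\Pr(\B)\le v,
\end{equation}
where the last inequality comes from Lemmas~\ref{harper} and~\ref{binom}(a). If $\B\ne\emptyset$, then $s<t$ and $S>s$ on $\C$.

\smallskip\noindent\textbf{Case 1: $t/k\to0$.}
Let $y$ be feasible and sorted, and put $\omega=\sum_{i\ge2}(1+y_i)$. We claim that for an absolute constant $c>0$,
\begin{equation}\label{smallt}
K(y)\le\tau_1(1-c\min\{1,\omega/t\}).
\end{equation}
Fix a small $\eps>0$. If $\omega>\eps k$, then the positive entries split into two groups, each with sum $\gtrsim k$. Hence $K\lesssim(t/k)^2=o(\tau_1)$.

If $\omega\le\eps k$, we use $y_1\ge as-1-2\omega$. We have $K=\E\,\theta((1-A)^+/y_1)$, where $\theta(u)=1-(1+u)^{-t}$ and $A$ is a uniformly random convex combination of the $t$ numbers $1+y_i$ with $i\ne1$. As $A$ is log-concave, $\E\min\{A,1\}\gtrsim\min\{1,\omega/t\}$. Jensen's inequality and $\tau_1=\theta(1/(as-1))$ now give \eqref{smallt}.

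By Theorem~\ref{VT}, $v\le\tau_1\to0$. So $\B\ne\emptyset$ and $v_0\to0$. Therefore $s^2/t\to\infty$ and $v>v_0\ge e^{-s^2/t}$. Lowering a coordinate $\xi_i=1$ multiplies the mass of a point by $q_i/p_i\ge y_i$. Double counting gives $t\Pr(N_1(\C))\ge dv$, so $\Pr(N_1(\C))\gtrsim1$ by \eqref{F}.

Put $m=\max\{s,\E S/2\}$. Lemma~\ref{harper} and Chernoff's bounds give $\Pr(\B)\le e^{-(2-o(1))s^2/t}$ and $\Pr(\B)\le e^{-\Omega(s^2/m)}$. The first bound gives $v\ge(1-o(1))\tau_1$. By Harris' inequality, $\Pr(\C\cap\{S\le m\})\le ve^{-m/4}$. Together with \eqref{smallt} and Theorem~\ref{VT}, this gives $v\le\tau_1(1-\Omega(m/t))$. Hence $m=o(t)$, and the second bound gives $\Pr(\B)\le ve^{-t/m}=o(\tau_1m/t)$. This contradicts \eqref{F}.

\smallskip
From now on $t\gtrsim k$. Then $v\le\tau$ by Theorem~\ref{VT} and Lemma~\ref{stab}(a), so $\B\ne\emptyset$.

\smallskip\noindent\textbf{Case 2: $s\ge t^{3/5}$.}
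Here $\Pr(\B)$ is negligible by concentration, and hence so is $\tau-v$. Fix a large $C$. By Lemma~\ref{stab}(b) there is $C'>C$ such that every point of $\C$ with $K\ge\tau-t^{-C'}$ is $t^{-C}$-close to a permutation of some $y^{(j)}$, with $j>s$. Let $\mathcal N_j$ be the set of such points for a given $j$.

By Theorem~\ref{VT}, some $\mathcal N_j$ has appreciable measure. The coordinates whose upper value is not $t^{-C}$-close to $1/x_j-1$ all vanish on $\mathcal N_j$, so their $p_i$ sum to $O(\log t)$. A point of any other $\mathcal N_{j'}$ has more than $s$ ones among these coordinates. So the other sets have negligible measure.

Suppose that $\xi_i=0$ throughout $\mathcal N_j$, or that $\xi_i=1$ throughout $\mathcal N_j$ and $c_ip_i\le1-t^{-C}$. Raise the corresponding value of $y_i$ by $t^{-C'-10}$, and lower the other value to keep the mean $0$. Both values remain at least $-1$. Now $K$ is appreciably less than $\tau$ on all but a negligible part of $\C$, contradicting Theorem~\ref{VT}. So every $y_i$ takes values $t^{-C}$-close to $-1$ and $1/x_j-1$. In particular $S\ge j$ on $\C$.

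Maximise $K$ over the feasible vectors that are $t^{-C}$-close to $y^{(j)}$. The maximum is at least $v$ by Theorem~\ref{VT}. By Lemma~\ref{stab} it is attained at $y^{(j)}$, so $v\le\tau_j$. As $\tau_j-v$ is negligible, $\C$ has level $j$. Lemma~\ref{harper} and \eqref{ball} give $G\ge g$, a contradiction.

\subsection{The remaining case: a dichotomy}
Now $t\gtrsim k$ and $s<t^{3/5}$. Let $\tau_\infty=\lim\tau_1=1-e^{-\lim t/k}$. We use two simple facts.

\begin{fact}\label{junta}
Let $J$ be a set of coordinates, $\omega^2=\sum_Jp_iq_i$ and $n=\sum_Jp_i$. Let $\C$ be an up-set.
\begin{enumerate}
\item[(a)] For $m\ge1$, some set $\Q$ not depending on $J$ has $\Pr(\C\triangle\Q)\lesssim(1+\omega/m)G_m(\C)$.
\item[(b)] If $n\le1/2$, then $\Pr(\C)-\Pr(\C\mid\xi_J=0)\le(1+O(n))nG_1(\C)$.
\end{enumerate}
\end{fact}

\begin{proof}
(a) By Lemma~\ref{harper} and concavity, a $J$-fibre of measure $\alpha$ has $G_m\gtrsim\min\{1,m/\omega\}\min\{\alpha,1-\alpha\}$. Take the majority in each fibre. (b) Scale the $p_i$ with $i\in J$ down to $0$ and use Russo's formula. Each influence is at most $(1+O(n))G_1$.
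\end{proof}

\begin{fact}\label{tilt}
Let $Z=\sum_Iy_i$ have variance $\sigma^2$, let $\max_Ic_i=o(\sigma)$, and fix $\mu>0$. Raise each zero coordinate in $I$ independently with probability $\mu c_ip_i/\sigma$. With high probability this adds $\mu+o(1)$ to $Z/\sigma$, and the outcome has density $\exp(\mu Z/\sigma-\mu^2/2+o(1))$. Consequently, for up-sets $\C$, the limits of $\Pr(\C,Z/\sigma\in\cdot)$ have density $h\varphi$ with $h$ nondecreasing.
\end{fact}

\begin{proof}
The density is $\prod_I(1+\mu y_i/\sigma)$. The process maps $\C$ into itself, which gives $h(u)\le h(u+\mu)$.
\end{proof}

Let $\bar p=1-\bar q$ be the average of the $p_i$, and put $\bs^2=t\bar p\bar q$ and $\lambda=s/\bs$. Extend $x_j$ to real $j$ by its formula. The function $f(j)=j-kx_j\ge0$ is $O(s/k)$-Lipschitz and vanishes at $0$ and $k$. Define $j^*$ by $x_{j^*}=\bar p$, and put $\delta=j^*-t\bar p=d\bar p+f(j^*)$.

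For any set $A$ of $j$ of the $k$ positions, averaging over reorderings gives
\begin{equation}\label{avg}
\Lambda(y)\le x_j\operatorname{mean}_Ay+(1-x_j)\operatorname{mean}_{A^c}y .
\end{equation}
Take $A=\{i:\xi_i=1\}$. For any set $I$ of coordinates, we see that on $W$,
\begin{equation}\label{lin}
Y\ge d+f(S)\Big(\frac US+\frac{V+d}{k-S}\Big),\qquad U=\sum_Ic_iq_i\xi_i,\quad V=\sum_Ic_ip_i(1-\xi_i).
\end{equation}

Order the coordinates by decreasing $c_i$. Let $J$ be the shortest initial segment that contains all $i$ with $c_i>t^{1/4}$ and has $\sum_Jp_iq_i\ge\sqrt t$; if there is none, let $J$ be everything. Then $\sum_Jp_iq_i\lesssim t^{3/4}$. Let $I$ be the complement of $J$, and put
\[
R=\sum_Jy_i,\quad Z=\sum_Iy_i,\quad\sigma^2=\Var Z\le t^{5/4},\quad c_*=\max_Ic_i,\quad Q=\sum_Ic_ip_iq_i .
\]
By Cauchy--Schwarz, $Q\le\sigma\bs$. If $c_*>0$, then by the Kolmogorov--Rogozin inequality $R$ lies in any interval of length $c_*$ with probability $O(t^{-1/4})$. Also $Z$ is within Wasserstein distance $O(c_*)$ of $\sigma N$, where $N$ is standard normal.

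Let $\Q\subseteq\{0,1\}^I$ consist of the points over which $\C$ has conditional measure greater than $\exp(-t^{1/10})$. When $s\gtrsim\sqrt t$, let $\cP$ be the complement of $N_{s-t^{0.49}}(\Q)$. Lemma~\ref{harper} in the $J$-fibres shows that $\Pr(\B)\le\Pr(\cP)$ up to a negligible error.

\begin{claim}\label{dich}
One of the following holds.
\begin{enumerate}
\item[(A)] $s\gtrsim\sqrt t$ and $\Pr(\cP)\to0$.
\item[(B)] $t/k\to1$, $\sigma\to\infty$, $c_*=o(\sigma)$, $Q\sim\sigma\bs$, and $\bar p$ has a limit in $(0,1)$. The limits $z=\lim\delta/\bs$ and $\lambda_\infty=\lim\lambda$ satisfy $2z\le\lambda_\infty$ and $\Phi(z)+\Phi(\lambda_\infty-z)\le1+1/e$. Moreover $\Pr(\C\triangle\{Z\ge z\sigma\})\to0$, the right side of \eqref{lin} is $(z+o(1))\sigma$ in probability, and $\Pr(R<-\eps\sigma)\to0$ for each $\eps>0$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose first that $s=o(\sqrt t)$. Then $G\le\kappa\le(2\varphi(0)+o(1))s/\sqrt t$ and $v\ge1/2-o(1)$. By Fact~\ref{junta}(a), $\C$ is within $o(1)$ of a set that depends only on $I$. For small fixed $\eps$, Feige's bound gives $R\le1/2-\eps c_*t^{1/4}$ with probability at least $1/20$. Hence $\Pr(Z\ge d-1/2+\eps c_*t^{1/4})\ge1/2-o(1)$. It follows that $c_*+d=o(\sigma)$ and $\Pr(\C\triangle\{Z\ge0\})\to0$.

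Let $\phi=(1-\operatorname{dist}(\cdot,\C)/s)^+$. Raising one coordinate increases $\phi$ by at most $1/s$, and does so only at points of $N_s(\C)\setminus\C$. Thus
\[
(\varphi(0)+o(1))\sigma=\E\,\phi Z\le\E[V;N_s(\C)\setminus\C]/s\le(GQ+\sqrt G\sigma)/s .
\]
So $Q\ge(1-o(1))\sigma\sqrt t/2$, which forces $\bar p\to1/2$ and $Q\sim\sigma\bs$. Now (B) follows with $z=0$.

Next let $s\gtrsim\sqrt t$. If $\lambda\to\infty$, then (A) holds by Lemma~\ref{harper}, so let $\lambda$ converge. For limits we write $\Psi_\lambda(u)=\Phi(\Phi^{-1}(u)+\lambda)$.

Suppose that $\lim t/k<1$ or $\sigma\lesssim c_*$. Then Lemma~\ref{feige} gives $\Pr(R\ge d-Z\mid Z)\le\tau_\infty+o(1)$ with high probability. So $u=\lim\Pr(\Q)$ satisfies $\lim v\le\tau_\infty u$ and $\lim(1-g)\le\tau_\infty u+1-\Psi_\lambda(u)$. The right side is convex in $u$. At $u=\lim v_0/\tau_\infty$ it is less than $\lim2v_0\le\lim(1-g)$. Hence $u=1$, and (A) holds.

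Finally, let $t/k\to1$ and $c_*=o(\sigma)$. We drop limit signs. Put $\eta=1-Q/(\sigma\bs)\in[0,1]$ and
\[
z=\min\{\delta/\bs,\lambda/2\},\qquad\bar G=\Phi(z)+\Phi(\lambda-z)-1 .
\]
Taking $x=\bar p$ in the definition of $g$ gives $g\le\bar G$. Also $g\le1/e$. If $\bar G>1/e$, decrease $\lambda$, adjusting $z$, until $\bar G=1/e$. Then $\lambda\le1.12$ and $z\le0.48$. By \eqref{F}, $v\ge\Phi(-\lambda/2)$ and $v+1-\Psi_\lambda(v)\ge1-\bar G$. So $v\ge\Phi(-z)$.

Put $z'=z(1-\eta)$. Since $Q\le t\bar q$, \eqref{lin} gives $R-1+Z\ge(z'-o(1))\sigma$ on almost all of $W$. Let $h(u)$ be the limit of $\Pr(R-1\ge(z'-u)\sigma)$. By Lemma~\ref{feige}, $\int h\,d\nu\le\tau_\infty$ for every log-concave law $\nu$ with mean at most $z'$. We claim that for $\zeta\le z'$,
\begin{equation}\label{chord}
\int_\zeta^\infty h\varphi\le\Phi(-z')+\frac{\tau_\infty-\Phi(-z')}{\Phi(z')}\big(\Phi(z')-\Phi(\zeta)\big).
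\end{equation}
If $\E[N\mid N\ge\zeta]\le z'$, the left side is at most $\tau_\infty\Phi(-\zeta)$, which suffices. Otherwise choose $\zeta'$ with $\E[N\mid\zeta\le N\le\zeta']=z'$. Put $A_1=\Phi(z')-\Phi(\zeta)$ and $A_2=\Phi(\zeta')-\Phi(z')$. The left side of \eqref{chord} is at most $\Phi(-z')-A_2+\tau_\infty(A_1+A_2)$. Since $\zeta'-z'\ge z'-\zeta$ and $\varphi(z'+u)/\varphi(z'-u)$ is nonincreasing, $A_2/A_1\ge\Phi(-z')/\Phi(z')$. This gives \eqref{chord}.

Apply Fact~\ref{tilt} with $\mu=\lambda/3$. The process raises at most $(\mu(1-\eta)+o(1))\bs$ coordinates. Let $v'$ be the probability that its outcome lies in $\Q$. Lemma~\ref{harper}, applied to the remaining steps, gives
\[
1-\bar G\le v+\Pr(\cP)\le\mathcal F(v,v'):=v+1-\Psi_{\lambda-\mu(1-\eta)}(v').
\]
By Fact~\ref{tilt}, $(v,v')$ is dominated by a mixture of the pairs $(\int_\zeta^\infty h\varphi,\Phi(\mu-\zeta))$; here a pair with larger first and smaller second entry dominates. By \eqref{chord} and the log-concavity of $\Phi$, these pairs are dominated by points of the triangle with vertices
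\[
(0,0),\qquad M_1=(\Phi(-z'),\Phi(\mu-z')),\qquad M_2=(\tau_\infty,1).
\]
Now $\mathcal F$ is convex, and strictly so in $v'$. So we examine the extreme points of the part of the triangle where $v\ge\Phi(-z)$. The function $H=\varphi/\Phi$ is decreasing and convex, with $H(-0.48)<1.13$, $H(0)>0.79$ and $H(0.374)>0.57$.

The value $\mathcal F(M_1)=\Phi(-z')+\Phi(z'-\lambda-\eta\mu)$ is convex in $\eta$. It equals $1-\bar G$ at $\eta=0$. It is smaller at $\eta=1$, because $\Phi(4\lambda/3)-1/2>\min\{\lambda\varphi(0),1/e\}$.

On the line $v=\Phi(-z)$, we have $\mathcal F<1-\bar G$ as soon as $v'>\Phi(\mu(1-\eta)-z)$. This holds on the side through $M_2$ and the origin, since $\mu H(-z)<0.43<\log(1/\tau_\infty)$. For $\eta>0$ it also holds on the side through $M_1$ and the origin. There, after taking logarithms, it suffices that $(\mu+z)H((\mu-z)^+)>zH(-z)$. This follows from the values above, using $\mu+z\ge5z/3$ if $z\ge\mu$, and $\mu+z>2z$ otherwise.

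So either $v'=1$, which gives (A), or $\eta=0$ and $(v,v')=M_1$. In the latter case $\lambda$ was not decreased, and $\C$ is asymptotically the set $\{Z\ge z\sigma\}$. Feige's bound for $R$ then gives the rest of (B).
\end{proof}

\subsection{Excluding (A)}
Let $W'=W\cap\{S\ge2\}\supseteq\C$. We show that $\Pr(W')\ge\tau$ up to a negligible error. By Theorem~\ref{VT} and Lemma~\ref{stab}(b), it follows that $\tau_j\ge\tau_1-o(1)$ for some $j\ge2$. This is false. Indeed, $\tau_j\le T_{j/k}(j)$. For fixed $j$, this tends to $\Pr(E_1+\dots+E_j\le j\lim t/k)<\tau_\infty$, because a Gamma variable has increasing hazard rate. For $j\to\infty$ it is at most $1/2+o(1)$, and it is $o(1)$ if $\lim t/k<1$.

We know that $\Pr(Y\ge d)\ge v\ge\tau_\infty-o(1)$. Put $M=\E|Y|$. Then $d$, $\sigma$ and $c_*t^{1/4}$ are $O(M)$, and $M\to\infty$ by Lemma~\ref{feige}. There is a set $J_0\subseteq J$ with $c_i\gtrsim M$ on $J_0$ and $\sum_{J_0}p_i\asymp1$. Otherwise $Y/M$ would be asymptotically normal with mean at most $0$, or a negative constant. Then $\Pr(Y\ge d)\le1/2+o(1)$. If $\lim t/k<1$, the variance of this normal part would be $o(t^2/M^2)$, and the probability would be $o(1)$.

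Fix a large $A$. Raising an entry by $u$ increases $k\Lambda$ by an amount between $u/2$ and $2u$. By Bernstein's inequality for bounded differences \cite{McD}, given $\xi_J$, the variable $k\Lambda$ falls $AM$ below its conditional mean with probability at most $\eps_A=\exp(-\Omega(A^2M^2/\sigma^2))$, plus a negligible term.

This conditional mean is at least $-O(M)$ with probability $\gtrsim1$. Raising boundedly many coordinates of $J_0$ changes probabilities by a bounded factor. So with probability at least some $c(A)>0$, the conditional mean is at least $AM$ and $\xi_J$ has at least two ones. Hence $\Pr(W'\mid\xi_I)\ge c(A)/2$ outside a set of measure $2\eps_A$, up to a negligible term.

Since $\Pr(\cP)\to0$ and $s\gtrsim\sqrt t$, Lemma~\ref{harper} gives $\Pr(\cP)=o(1-\Pr(\Q))$. So, up to negligible errors,
\begin{equation}\label{tent}
\tau\le v+\Pr(\cP)\le\Pr(W')-\tfrac12c(A)\big(1-\Pr(\Q)-2\eps_A\big)+\Pr(\cP)\le\Pr(W')+\eps_A .
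\end{equation}

If $M\ge t^{0.7}$, then $\eps_A$ is negligible. Otherwise $d\lesssim t^{0.7}$, and $\tau\ge1-1/e-O(t^{-0.3})$. Replace $Z$ by $\sigma N$, at a cost of $O(t^{-1/4})$, and put $\beta=\Pr(\sigma N>30M)$. Use Lemma~\ref{feige} when $|\sigma N|\le30M$, and Markov's inequality when $\sigma N<-30M$. This gives
\[
\Pr(W)\le1-1/e-\beta/5+O(t^{-1/4}).
\]
For large $A$ we have $\eps_A\le\beta/10$. So \eqref{tent} yields $\beta\lesssim t^{-1/4}$, and hence $M^2/\sigma^2\gtrsim\log t$. Thus $\eps_A\le t^{-\Omega(A^2)}$. As $A$ is arbitrary, \eqref{tent} gives what we wanted.

\subsection{Excluding (B)}
Here $\C$ is close to a Hamming ball, and we must compare the two precisely. Put
\[
L=\varphi(z)/\bs\asymp t^{-1/2},\qquad\rho=e^{\lambda z-\lambda^2/2},\qquad\rho'=\Phi(\lambda-z)/\Phi(-z).
\]
We allow $\lambda\to0$. We have $\rho'-1\gtrsim\lambda$, and
\begin{equation}\label{num}
\lambda\rho-z(1-\rho)\ge\lambda\rho-z(\rho'-\rho)\gtrsim\lambda .
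\end{equation}
For $\lambda_\infty=0$ this is clear. Otherwise it says $zH(-z)<(u+2z)H(u)$ with $u=\lambda_\infty-z\ge z$. If $u\le0.75$, then $3H(u)>1.16$. If not, then $z\le0.24$, so $u+2z\ge5z$, and $5H(1.12)>1.2$.

We use two consequences of the local limit theorem \cite{Petrov}. They concern Bernoulli sums $S$ in which all but $o(t)$ of the $t$ parameters are $\bar p+o(1)$, and measures $u$ bounded away from $0$ and $1$.

\begin{enumerate}
\item[(E1)] If two variances differ by $o(\sqrt t)$, then the functions $I_S$ differ by $o(\lambda L)$. Moreover,
$I_S'(u)=\exp(\lambda_S\zeta-\lambda_S^2/2)-1+O(\lambda L)$, where $\Phi(-\zeta)=u$ and $\lambda_S=s/\sqrt{\Var S}$. The same holds for $I_j$.
\item[(E2)] Let $S$ have parameters $p_i$ with mean $p$, and let $\nu^2=\sum(p_i-p)^2$. If $u=\Pr(S\ge j)\to\Phi(-z)$, then
\[
u=T_p(j)-(z\varphi(z)+o(1))\frac{\nu^2}{2\bs^2},\qquad I_S(u)\ge I_j(u)+(\rho\varphi(z)+o(1))\frac{\lambda\nu^2}{2\bs^2}.
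\]
Also $\max I_S\ge\kappa+\Omega(\lambda\nu^2/t)$.
\end{enumerate}
For (E2), the characteristic function of $S$ is that of $\Bin(t,p)$ times $\exp((1+O(\theta))\nu^2\theta^2/2)$ near $\theta=0$. So $\Pr(S=i)-P_p(i)$ is $-\nu^2/2$ times the second difference of $P_p$, up to $o(\nu^2t^{-3/2})$. Now sum over $i$.

Let $j_0=j^*+o(\sqrt t)$ be the level of $\C$, and let $\Delta=v-\tau_{j_0}$. By Lemma~\ref{harper}, \eqref{ball} and concavity, $\Delta>0$ and
\begin{equation}\label{slack}
0\le G-I_{j_0}(v)<(1-\rho+o(\lambda))\Delta .
\end{equation}
Applying Lemma~\ref{harper} to $N_m(\C)$ then gives
\begin{equation}\label{Gm}
G_m(\C)\le(1+o(1))mL+O(\lambda\Delta)\qquad\text{for }m\le s,\ m=o(\sqrt t).
\end{equation}
Let $\bar v$ be the one-term Edgeworth approximation to the probability that $\Bin(t,\bar p)$ exceeds $j^*-1/2$. Then $\tau_j=\bar v+o(L)$ for all $j=j^*+o(\sqrt t)$.

\smallskip\noindent\emph{Step 1: normalisation.}
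Fix a large constant $K_0$, and call $i$ \emph{light} if $c_i\le K_0Q/\bs^2$. From now on $I$ is the set of light coordinates. Write $c_i=ce_i$, where $c\sim Q/\bs^2$ is chosen so that $\sum_Ie_ip_iq_i=\bs^2$. Then $c\le1/\bar p$. Let $X=\sum_Ie_i(\xi_i-p_i)$ have variance $(1+\eta)^2\bs^2$. By (B), $\eta\to0$, and
\begin{equation}\label{eta}
\sum_I(e_i-1)^2p_iq_i+\sum_{i\notin I}p_iq_i+\sum_i(p_i-\bar p)^2=(2\eta+\eta^2)\bs^2 .
\end{equation}
Put $\cE=\Delta+\eta+L$.

Let $H_1=\{i:e_i>\eps_0\sqrt t\}$, where $\eps_0\to0$ slowly, and let $H_2$ consist of the other coordinates outside $I$. By (B) and Feige's bound, no partial sum of the $y_i$ outside $I$ is below $-\eps\sigma$ with probability $\gtrsim1$. It follows that $\sum_{H_1}p_i\to0$, that
\[
A:=d/c-d\bar p+\sum_{H_1}e_ip_i=o(\sqrt t),
\]
and that $X_2:=\sum_{H_2}e_i(\xi_i-p_i)$ has variance $\varsigma^2=o(t)$.

In \eqref{lin}, measured in units of $c$, each of $U-\bar qS$, $V-\bar p(t-S)$ and $S-t\bar p-X$ has mean $0$ and variance $o(t)$. As $s/k\lesssim t^{-1/2}$, the event $W$ with $\xi_{H_1}=0$ therefore implies
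\[
W^*:\qquad X+X_2\ge\delta+A-\zeta .
\]
Here $\zeta$ is a sum of the absolute values of boundedly many affine forms in $\xi$, and $\E\zeta^2\to0$.

\smallskip\noindent\emph{Step 2: the tail of $X$.}
Let $D(\theta)=\sum_Ip_iq_i(1-\cos e_i\theta)$, and let $\theta_1$ minimise $D$ on $[\pi,3\pi]$. Put $\Gamma=L/6$ if $D(\theta_1)\to\infty$, and $\Gamma=0$ otherwise. We claim that uniformly in $u$, for some $L_1\sim L$,
\begin{equation}\label{tail}
\Pr(X\ge\delta+u)\le\bar v+z\varphi(z)\eta-\Gamma-L_1u+O(u^2/t)+o(\eta+L).
\end{equation}
We use Beurling's function \cite{Vaaler}. For each $\omega>0$ it gives a majorant of $1_{[0,\infty)}$ with spectrum in $[-2\pi\omega,2\pi\omega]$ and excess integral $1/(2\omega)$. If $\omega<1$, then only frequencies near $0$ contribute, because almost all $e_i$ are $1+o(1)$. The Edgeworth expansion and $\omega\to1$ give \eqref{tail} with $\Gamma=0$.

If $D(\theta_1)\to\infty$, take $\omega=3/2$. Near $2\pi$ we have $4D(\theta)\ge D(\theta-\theta_1)\gtrsim t(\theta-\theta_1)^2$. So $\int_\pi^{3\pi}e^{-D}=o(L)$, and we gain $(\frac12-\frac13)L$.

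Subtracting $\zeta$ from the threshold costs only $o(L)$ on average. To see this, split the coordinates into two halves and each form accordingly. Either half alone shows that $X$ lies in a given unit interval with probability $O(L)$, independently of the other half.

\smallskip\noindent\emph{Step 3: the heavy coordinates.}
Let $\C'$ be the cylinder over the slice $\xi_{H_1}=0$ of $\C$. Then $\C'\subseteq\C\cap W^*$. By Fact~\ref{junta}(b) and \eqref{Gm}, $v':=\Pr(\C')\ge v-o(\Delta+AL)$. By \eqref{tail}, $\alpha:=\Pr(\C'\mid\xi_{H_2})$ satisfies $\alpha-v'\le L_1X_2+O(X_2^2/t+\cE)$, up to an error of mean $o(L)$. Hence
\[
\E|\alpha-v'|\ge L_1\E|X_2|-O(\varsigma^2/t+\cE).
\]
The fourth moment gives $\varsigma^2/\sqrt t=o(\E|X_2|)$. Put $\omega^2=\sum_{H_2}p_iq_i$. Fact~\ref{junta}(a) with $m=\min\{s,\lceil1+\omega\rceil\}$ and \eqref{Gm} give $\E|\alpha-v'|\lesssim(1+\omega)L+\Delta$. On the other hand, $\E|X_2|\gtrsim K_0\omega$ if $\omega\ge1$. For large $K_0$ we conclude that $L\E|X_2|\lesssim\cE$ and $\varsigma^2/t=o(\cE)$. Averaging \eqref{tail} now gives $AL\lesssim\cE$ and
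\begin{equation}\label{def}
\Pr(W^*\setminus\C')\le z\varphi(z)\eta-\Delta-AL-\Gamma+o(\cE).
\end{equation}

\smallskip\noindent\emph{Step 4: unequal coordinates enlarge the boundary.}
Start at a random point. Then, $s$ times, raise a light zero coordinate, choosing $i$ with probability proportional to $e_ip_i$. The outcome has density
\[
r=\sum\prod_{l=1}^s\frac{e_{i_l}q_{i_l}}{V+e_{i_l}p_{i_l}+\dots+e_{i_s}p_{i_s}},
\]
where we sum over sequences of distinct light coordinates equal to $1$, and $U,V$ are in units of $c$. So $v+G\ge\E[r;\C]$.

Write $r$ as $(U/V)^s$ times an average over sampling without replacement, and expand the logarithms. With $U_1=\sum_Ie_i^2q_i^2\xi_i$ and $U_2=\sum_Ie_i^2p_iq_i\xi_i$, we get
\[
\log r=s\log\frac UV-\binom s2\frac{U_1}{U^2}-\binom{s+1}2\frac{U_2}{UV}+\text{const}+o(\lambda L).
\]
By \eqref{eta}, each of $U,V,U_1,U_2$ differs from its regression on $X$ by a form of variance $o(t)$. The means and regression coefficients are asymptotically those of the \emph{binomial model}, in which all $p_i=\bar p$ and all $e_i=1$. So $\log r$ is the same function of $X$ as in that model, up to a constant and an error that is $o(\lambda L)$ in every moment. The constant is determined by $\E r=1$.

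Let $r_0=\rho+o(\lambda)$ be the value of this function $r$ at $X=\delta$. In the binomial model $r=P_{\bar p}(S-s)/P_{\bar p}(S)$, so there $r_0v+\E(r-r_0)^+\ge v+I_{\Bin(t,\bar p)}(v)$. To first order $r=\exp(\lambda'N-\lambda'^2/2)$ with $\lambda'=\lambda(1+\eta)$, and the derivative of $\E(r-r_0)^+$ in $\lambda'$ is $\varphi(\lambda-z)+o(1)=\rho\varphi(z)+o(1)$. The function $(r-r_0)^+$ is continuous in $X$, so its Edgeworth expansion has no lattice term of order $\lambda L$. The skewness terms of the two models agree up to $o(\lambda L)$. With (E1), we obtain
\[
G\ge I_{j_0}(v)+\lambda\rho\varphi(z)\eta-\E[(r-r_0)^-;\C]-\E[(r-r_0)^+;\C^c]-o(\lambda\cE).
\]

By Step 3, $\Pr(\C\triangle\{X\ge\delta\})\lesssim\cE$. For fixed $\eps>0$, Chebyshev's inequality gives
\[
\Pr(\C,X<\delta-\eps\bs)=o(\cE),\qquad\Pr(\C^c,X>\delta+\eps\bs)\le\Pr(W^*\setminus\C')+o(\cE).
\]
The light $e_i$ are bounded, so the exceptional probabilities in Fact~\ref{tilt} are negligible. Hence its monotonicity also holds for these measures divided by $\cE$, and it makes their tails uniformly integrable. Therefore $\E[(r-r_0)^-;\C]=o(\lambda\cE)$. Since $\E[r\mid X\ge\delta]=\rho'+o(\lambda)$, also
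\[
\E[(r-r_0)^+;\C^c]\le(\rho'-\rho)\Pr(W^*\setminus\C')+o(\lambda\cE).
\]
Combining these with \eqref{slack} and \eqref{def} gives
\[
\big(\lambda\rho-z(\rho'-\rho)\big)\varphi(z)\eta+(\rho'-1)\Delta+(\rho'-\rho)(AL+\Gamma)\le o(\lambda\cE).
\]
By \eqref{num}, $\eta$ and $\Delta$ are $o(L)$, $A\to0$ and $\Gamma=0$. In particular $c\bar p\to1$, and $G_1(\C)\le(1+o(1))L$.

\smallskip\noindent\emph{Step 5: weights above $7/5$.}
Let $H=\{i:e_i>7/5\}$, $n_H=\sum_Hp_i$ and $A_H=\sum_He_ip_i$. We claim that $A_H\to0$. Let $H'\subseteq H$ have $n_{H'}\lesssim1$. Steps 2 and 3 show that setting $\xi_{H'}=0$ lowers the measure of $\C$ by at least $(1-o(1))LA_{H'}-o(L)$.

If $n_{H'}$ is small, Fact~\ref{junta}(b) bounds this loss by $(1+O(n_{H'})+o(1))Ln_{H'}$. If $H'=\{i\}$ and $p_i\gtrsim1$, let $\alpha_0,\alpha_1$ be the measures of the two slices. As in Lemma~\ref{harper}, $G_1\ge(1-o(1))p_iL+q_i(\alpha_1-\alpha_0)$, so the loss is at most $(1+o(1))Lp_i$. Since $A_{H'}\ge1.4n_{H'}$, we get first $\max_Hp_i\to0$, then $n_H\to0$, and then $A_H\to0$.

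\smallskip\noindent\emph{Step 6: the lattice structure.}
Since $\Gamma=0$, after changing $c$ by a factor $1+o(1)$ we have $\sum_{i\notin H}p_iq_i\operatorname{dist}(e_i,\mathbb Z)^2\lesssim1$. Fix a small $\eps_1>0$. Redefine $I=\{i:|e_i-1|\le\eps_1\}$, and let $J$ be the complement of $I\cup H$. Adjust $c$ by a factor $1+O(L)$ so that $\sum_I(e_i-1)p_iq_i=0$. Put
\[
S=\sum_I\xi_i,\qquad p=1-q=\frac{\E S}t,\qquad\nu^2=\sum_I(p_i-p)^2+(t-|I|)p^2,\qquad X_J=\sum_Je_i(\xi_i-p_i).
\]
By \eqref{eta}, $\nu^2=o(\sqrt t)$.

Apply \eqref{avg} to the set of ones in $I$. Both $\sum_Ie_iq_i\xi_i-qS$ and $\sum_Ie_ip_i(1-\xi_i)-p(t-S)$ have mean $-\nu^2$. Averaging $1/c\ge e_ip_i$ with weights $q_i$ gives $1/c\ge p(1-\nu^2/(tpq))$. So for $j=j^*+o(\sqrt t)$, the event $W$ with $\xi_H=0$ and $S=j$ implies
\begin{equation}\label{level}
X_I+h\ge0,\qquad h=(1+O(L))(X_J-A_H)-\gamma,\qquad\gamma=k(p-x_j)-(z+o(1))\nu^2/\bs .
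\end{equation}
Here $X_I=\sum_Ir_i(\xi_i-p_i)$ with $r_i=e_i-1+O(L)(|e_i-1|+|p_i-p|)$. The coefficients vary slowly with $j$, so for other values of $S$ the event implies $X_I+h\ge(1+o(1))(j-S)$. Choose $j$ with $|\gamma|\le1$. By (E2), with $L_2:=\Pr(S=j)\sim L$,
\begin{equation}\label{vol}
\Pr(S\ge j)\le\tau_j+\gamma L_2+O(|\gamma|/t)+(z\varphi(z)+o(1))\frac{\nu^2}{2\bs^2}.
\end{equation}

Now let $\varsigma^2=\Var X_I\lesssim1$. For fixed $m\ge1$ and uniformly in $n$,
\begin{equation}\label{mom}
\E[X_I^m;S=n]=\Pr(S=n)\E X_I^m+o(\varsigma^2L+\nu^2/t).
\end{equation}
To see this, weight the measure by $e^{i\theta S}$. For $|\theta|\le1$, the first cumulant of $X_I$ becomes $O((|\theta|L+\theta^2)(\varsigma\nu+\nu^2))$, the higher cumulants change by $O(|\theta|\varsigma^2)$, and $|\E e^{i\theta S}|\le e^{-\Omega(t\theta^2)}$. The range $|\theta|>1$ contributes $(\varsigma^2+\nu^2)e^{-\Omega(t)}$. Fourier inversion gives \eqref{mom}.

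We have $\Pr(\C\mid\xi_H=0)\ge\tau_j-o(L)$. On the other hand, \eqref{level}, \eqref{vol} and \eqref{mom} bound this probability by $\tau_j+L(\E\lfloor X^*\rfloor+\gamma+o(1))$. Here $X^*$ is the weak limit of $X_I+h$, and it has mean $-\lim\gamma$. Hence $X^*$ is integer valued, so $|\E e^{2\pi i(X_I+h)}|\to1$. It follows that $\varsigma\to0$ and $\Var X_J\to0$. For a suitable choice of $j$, also $\gamma\to0$.

Let $\beta\in\{\frac12,1,2\}$. For an absolute constant $C$ we have $-1_{u<0}\le\beta u-u^2+Cu^4$ for all $u$, and $1_{u\ge n/2}\le16u^4/n^4$ for $n\ge1$. Use the first inequality when $S=j$ and the second when $S=j-n$. As $\E X_I^4\lesssim\eps_1^2\varsigma^2$, \eqref{mom} gives
\begin{equation}\label{small}
\Pr(W\mid\xi_J,\xi_H=0)\le\Pr(S\ge j)+\beta L_2h+o(\nu^2/t)
\end{equation}
whenever $|h|$ is at most a small constant. For other $|h|\le1/2$, \eqref{small} holds with $\beta=1$ because $\varsigma\to0$. Shifting $j$, we get it with $\beta=1$ for all $h$, with an extra term $O((|h|+h^2)/t)$.

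\smallskip\noindent\emph{Step 7: the final comparison.}
Suppose first that $\nu\to0$. Then $J=H=\emptyset$ and $h=-\gamma$. Take $\beta=2$ if $\gamma>0$, and $\beta=1/2$ otherwise. By \eqref{vol} and \eqref{small},
\[
v\le\tau_j+(z\varphi(z)+o(1))\nu^2/(2\bs^2).
\]
Also $v=\Pr(S\ge j)+o(L)$, so $\C$ has level $j$. In Lemma~\ref{harper}, let the first coordinate be the one with $p_i$ closest to $p$. The Bernoulli sum in its proof then has squared deviation at least $(1-o(1))\nu^2$. So (E2) gives $G-I_j(v)\ge(\rho\varphi(z)+o(1))\lambda\nu^2/(2\bs^2)$. This contradicts \eqref{slack} and \eqref{num}.

Now let $\nu\gtrsim1$. Let $\bar\alpha=\bar\alpha(\xi_J)$ be the bound from Step 6 with $\beta=1$, plus $1.2n_HL$. Put $\bar u=\E\bar\alpha$. By Fact~\ref{junta}(b), \eqref{vol} and $A_H\ge1.39n_H$,
\[
v\le\bar u\le\tau_j+(z\varphi(z)+o(1))\nu^2/(2\bs^2),\qquad\Var\bar\alpha=o(1/t).
\]
Let $\bar I$ be the function $I_S$ for the sum over $I\cup H$. By (E1), (E2), \eqref{ball} and \eqref{num},
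\begin{equation}\label{gain}
\bar I(u)\ge g+\Omega(\lambda\nu^2/t)\qquad\text{for }v\le u\le\bar u .
\end{equation}
If $J=\emptyset$, this gives $G>g$. So pick $i_0\in J$. Let $I^*$ be the function $I_S$ for the sum over all coordinates except $i_0$, and let $\kappa^*=I^*(u^*)$ be its maximum. Then $\bar I\ge I^*$, $u^*<v$, and $\kappa^*\ge\kappa+\Omega(\lambda/t)$ by (E2). Let $-\vartheta$ be the slope of $I^*$ at $v$. For a small constant $\eps_2$ and a large constant $C$, put
\[
\phi(u)=g+\eps_2\lambda/t-\vartheta(u-\bar u)-C\lambda\big(L|u-\bar u|+(u-\bar u)^2\big).
\]
Then $\E\phi(\bar\alpha)>g$. By (E1) and \eqref{gain}, $\phi\le\bar I$ on $[0,1]$. We also have $\phi\le\kappa^*$. This is clear if $\vartheta\le C\lambda L$. Otherwise (E1) and \eqref{slack} give $\kappa^*\ge I^*(v)+\Omega(\vartheta^2/\lambda)\ge g+\Omega(\vartheta^2/\lambda)$, which suffices.

Keep $\C$ and $\phi(\bar\alpha)$ fixed as functions of $\xi$. The quantity $G-\E\phi(\bar\alpha)$ is negative, and it is affine in each $p_i$. Starting with $i_0$, move each $p_i$ with $i\in J$ to $0$ or $1$ without increasing it. Throughout, $G<\kappa^*$. By Lemma~\ref{harper}, with the moving coordinate taken first, $G\ge I^*(\Pr(\C))$ throughout. So $\Pr(\C)$ never reaches $u^*$. We end at a slice $\xi_J$ of measure $\alpha>u^*$ whose boundary $G'$ is less than $\phi(\bar\alpha)$.

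In particular $\phi(\bar\alpha)>0$, so $\bar\alpha$ is close to $v$. As in \eqref{Gm}, the slice has $G_1\le1.15L+O(G'-\bar I(\alpha))$, because $\varphi(0)/\varphi(z)<1.13$. Fact~\ref{junta}(b) then gives $\alpha\le\bar\alpha+o(G'-\bar I(\alpha))$. By concavity,
\[
G'\ge\bar I(\min\{\alpha,\bar\alpha\})\ge\min\{\kappa^*,\bar I(\bar\alpha)\}\ge\phi(\bar\alpha).
\]
This contradiction excludes (B) and proves Theorem~\ref{iso}. \qed

\end{document}
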